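\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Which Cantor Sets are Julia Sets?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Cantor sets in $S^n$, for $n\geq 3$ and $n\neq 4$, that are Julia sets of hyperbolic uniformly quasiregular maps. The set must carry a uniformly quasiconformal repelling germ, and an extension problem for continuous maps must be solvable. For smooth germs the criterion also holds when $n=4$. As an application, we show that a compact subset of $S^3$ lies in the Cantor Julia set of a hyperbolic uniformly quasiregular map if and only if it is uniformly disconnected.
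\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cantor sets in quasiregular dynamics}

A Cantor set in $S^n=\R^n\cup\{\infty\}$ is \emph{tame} if some homeomorphism of $S^n$ moves it into a line, and \emph{wild} otherwise. Wild Cantor sets first appear in dimension three, with Antoine's necklace. In these dimensions the part of rational maps is played by uniformly quasiregular (uqr) maps, whose iterates have a common bound on their distortion. One would like to know which Cantor sets can be their Julia sets.

For hyperbolic uqr maps of $S^2$ the answer is known: they are the uniformly perfect and uniformly disconnected sets \cite{FN,FV}. Both conditions remain necessary in $S^n$. Fletcher and Vellis \cite{FV} showed that they become sufficient if the set is first placed in $S^{n+1}$, where it is tame. In $S^3$ itself there are further restrictions, found by Fletcher, Stoertz and Vellis \cite{FSV} in terms of genus.

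In the positive direction, the literature consists of particular constructions. Iwaniec and Martin \cite{IM} obtained tame Cantor Julia sets, and Nicks \cite{Nicks} recently gave examples of polynomial type in all dimensions. Fletcher and Wu \cite{FW} realized an Antoine's necklace, Fletcher and Stoertz \cite{FS} a Cantor set of genus $2$, and examples of every genus are in \cite{FSV}. Pankka and Wu \cite{PW} have a wild example in $S^4$. In each of these wild examples, the Cantor set is designed so that a suitable branched covering of its complement can be built.

\subsection{The main result}

We show that the branched covering never needs to be built, because a continuous map is enough. After a M\"obius transformation, we may assume that our Cantor sets lie in $\R^n$.

\begin{definition}\label{def:rep}
A \emph{repeller} on a Cantor set $X\subset\R^n$ is a finite-sheeted covering map $g:U\to V$ between bounded open sets such that
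\begin{enumerate}[(i)]
\item $\overline U\subset V$ and $X=\bigcap_k g^{-k}(V)$;
\item for some $K$, all the iterates $g^k:g^{-k}(V)\to V$ are $K$-quasiregular.
\end{enumerate}
The repeller is \emph{unobstructed} if there is a continuous map $h:S^n\to S^n$ which agrees near $X$ with an iterate of $g$, satisfies $h^{-1}(X)=X$, and is constant outside a compact subset of $V$.
\end{definition}

For example, a family of sense-preserving similarities mapping $\overline V$ to disjoint subsets of $V$ defines a repeller on its attractor. Being unobstructed is a matter of homotopy theory. Away from $X$, the map $h$ may fold, collapse and reverse orientation freely.

\begin{theorem}\label{thm:main}
Let $n\geq 3$ and let $X\subset \R^n$ be a Cantor set.
\begin{enumerate}[(a)]
\item If $X$ is the Julia set of a hyperbolic uqr map $f$ of $S^n$, then an iterate of $f$ restricts to an unobstructed repeller on $X$.
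\item Let $g$ be an unobstructed repeller on $X$. If $n=4$, assume that $g$ is a smooth local diffeomorphism off $X$. Then $X$ is the Julia set of a hyperbolic uqr map of $S^n$ which agrees near $X$ with an iterate of $g$.
\end{enumerate}
In particular, for $n\neq4$, a Cantor set is the Julia set of a hyperbolic uqr map if and only if it carries an unobstructed repeller.
\end{theorem}

Part (b) is a counterpart of the straightening theorem of Douady and Hubbard \cite{DH}, in dimensions where there is no measurable Riemann mapping theorem. In examples, its hypothesis can come down to a short computation.

\begin{corollary}\label{cor:tori}
Let $M\subset\R^3$ be an unknotted solid torus with oriented core $\gamma$. Let $\phi_1,\ldots,\phi_m$, where $m\geq2$, be sense-preserving similarities mapping $M$ to disjoint subsets of $\interior M$, and put $\gamma_i=\phi_i(\gamma)$. Suppose that $\sum_i[\gamma_i]=0$ in $H_1(M)$ and that $\sum_{j\neq i}\operatorname{lk}(\gamma_i,\gamma_j)=0$ for each $i$. Then the attractor of $\phi_1,\ldots,\phi_m$ is the Julia set of a hyperbolic uqr map.
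\end{corollary}

For a necklace of small links, this asks only that consecutive linking numbers alternate in sign. No symmetry is required.

\subsection{Application to subsets of Julia sets}

In the dimension of \cite{FW,FS,FSV}, Theorem \ref{thm:main} leads to a characterization that involves no dynamics at all.

\begin{theorem}\label{thm:universal}
A compact set $E\subset\R^3$ is contained in the Cantor Julia set of a hyperbolic uqr map of $S^3$ if and only if $E$ is uniformly disconnected.

Moreover, for each $C\geq1$ there is a hyperbolic uqr map $f_C$ of $S^3$, with Cantor Julia set, such that every compact $C$-uniformly disconnected set in $\R^3$ is carried into $J(f_C)$ by a bi-Lipschitz homeomorphism of $\R^3$.
\end{theorem}

Thus uniform disconnectedness is the only restriction on these Julia sets that passes to subsets. The set $E$ may be wild and need not have any self-similarity. By contrast, Wright \cite{Wright} proved that no Cantor set in $\R^3$ contains an equivalently embedded copy of every other one.

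\subsection{Methods and remaining cases}

The constructions in \cite{FW,FS,FSV} use the extension theorem of Berstein and Edmonds \cite{BE}, as generalized in \cite{HR,PRW}. It concerns branched coverings of a punctured $3$-sphere. Related results are Edmonds' deformation theorem in dimension three \cite{Edmonds}, the work of Piergallini and Zuddas in dimension four \cite{PZ}, and the cobordism theorem of \cite{PW}. We need targets with complicated fundamental groups, in all dimensions, and with the degree prescribed. Theorem \ref{thm:extension} supplies this for targets lying in $\R^n$. Its proof uses Montesinos' description of surgery by double branched covers \cite{Montesinos}. We also borrow the conformal trap of \cite{IM}, the half-turn symmetry of \cite{FW,FS}, and the idea of interpolating across the gaps of a uniformly disconnected set, as in \cite{MacManus,Vellis}.

We do not treat non-hyperbolic maps or non-smooth repellers in dimension four. We also do not know whether Theorem \ref{thm:universal} holds for $n\geq4$.

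Section \ref{sec:prelim} collects the background material. The extension theorem is proved in Section \ref{sec:ext}, Theorem \ref{thm:main} and its corollary in Section \ref{sec:julia}, and Theorem \ref{thm:universal} in Section \ref{sec:universal}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cantor sets}

Let $E\subset\R^n$ be compact. Two points lie in the same \emph{$r$-class} of $E$ if they are joined by a finite chain in $E$ with steps shorter than $r$. Distinct $r$-classes are at distance at least $r$. We call $E$ \emph{$C$-uniformly disconnected} if, for every $r>0$, each $r$-class has diameter at most $Cr$. With $C$ fixed, this property passes to compact subsets, to similar copies and to Hausdorff limits.

\subsection{Uqr mappings}

We refer to \cite{Rickman} for quasiregular maps. Non-constant ones are sense-preserving, open and discrete. A locally uniform limit of $K$-quasiregular maps is quasiregular or constant, and a limit of $K$-quasiconformal embeddings is an embedding or constant. A family of $K$-quasiregular maps into $S^n$ omitting a fixed infinite set is normal \cite{Miniowitz}.

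A non-injective map $f:S^n\to S^n$ is \emph{uqr} if all its iterates are $K$-quasiregular for one $K$. Its Julia set $J(f)$ is the set of points near which the iterates are not normal. Let $\mathcal P(f)$ be the closure of the forward orbit of the branch set. The map is \emph{hyperbolic} if $\mathcal P(f)\cap J(f)=\emptyset$.

\begin{theorem}[\cite{FV}]\label{thm:FV}
A totally disconnected Julia set of a hyperbolic uqr map is uniformly disconnected.
\end{theorem}

\subsection{PL topology}

Manifolds are compact, oriented and PL unless we say otherwise, and we use the standard results in \cite{RS} freely. We give $S^n$ a PL structure that agrees with the usual one on a large cube and is locally bi-Lipschitz equivalent to the round structure.

A \emph{branched covering} is a PL map $F:W\to N$ between $n$-manifolds such that $F^{-1}(\partial N)=\partial W$ and $F$ is a sense-preserving embedding on each $n$-simplex of some triangulation. Such a map is quasiregular. Every closed manifold is a branched covering of a sphere \cite{Alexander}, and every PL triangulation of $\partial W$ extends over $W$ \cite{Armstrong}.

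The \emph{valence} of a triangulation is the largest number of simplices containing one vertex. Edgewise subdivision \cite{EG} makes the mesh as small as we like, and multiplies the valence by at most a constant depending on $n$.

We need two approximation theorems.
\begin{enumerate}[(i)]
\item If $n\neq4$, an embedding of an open $n$-ball in $\R^n$ can be uniformly approximated on compact sets by PL embeddings \cite{Moise,KS}. For every $n$, the same is true of smooth embeddings of open subsets of $\R^n$ \cite{Munkres}.
\item Let $O\subset\R^n$ be open and $A\subset O$ compact. A quasiconformal embedding $O\to\R^n$ sufficiently close to the inclusion agrees near $A$ with a quasiconformal homeomorphism of $\R^n$ that is supported in $O$ and is close to the identity. This is Sullivan's deformation theorem, valid for every $n$; see \cite{Sullivan} and \cite[Section 3]{TV}.
\end{enumerate}

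\begin{lemma}\label{lem:approx}
Let $\phi$ be a quasiconformal embedding of an open ball $D\subset\R^n$ in $\R^n$, and let $A\subset D$ be compact. If $n=4$, assume that $\phi$ is a diffeomorphism near $A$. Then there is a quasiconformal homeomorphism $\omega$ of $D$, supported in any given neighborhood of $A$, such that $\phi\circ\omega$ is PL near $A$.
\end{lemma}

\begin{proof}
Approximate $\phi$ near $A$ by a PL embedding $\tilde\phi$, and apply (ii) to $\phi^{-1}\circ\tilde\phi$.
\end{proof}

\section{Extending branched coverings}\label{sec:ext}

\begin{theorem}\label{thm:extension}
Let $n\geq3$ and let $N$ be a connected $n$-manifold with a PL embedding in $\R^n$. Fix a triangulation of $\partial N$ and a number $v$. Then there is $d_0$ with the following property.

Let $W$ be a connected $n$-manifold with a triangulation of valence at most $v$. Let $h:(W,\partial W)\to(N,\partial N)$ be a $\pi_1$-surjective map of degree $d\geq d_0$ which restricts to a simplicial branched covering $\partial W\to\partial N$. Then $h$ is homotopic rel $\partial W$ to a branched covering.
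\end{theorem}

\subsection{Idea of the proof}

A generic PL map preserves orientation on some simplices and reverses it on the others. We call these \emph{positive} and \emph{negative}. When $d$ is large, the negative simplices can be cut into cells and cancelled against parts of the positive ones. This gives a branched covering, but each cancellation adds a handle to $W$. We then remove the handles by surgeries that preserve branched coverings.

To be precise, suppose $h_1:W_1\to N$ is given. Attach an oriented $1$-handle to $W_1\times[0,1]$ along two disjoint balls in $\interior W_1\times\{1\}$, and extend the constant homotopy of $h_1$ over it. We say that the upper end $h_2:W_2\to N$ is obtained by \emph{adding a handle}. All homotopies in this section are fixed on the boundary.

\subsection{Cancelling the negative simplices}

Regard $N$ as a subset of $\R^n$.

\begin{lemma}\label{lem:generic}
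There is a constant $A$, depending only on $N$, the triangulation of $\partial N$ and $v$, such that the following holds after a homotopy of $h$. We have $h^{-1}(\partial N)=\partial W$, and $h$ is affine and injective on each $n$-simplex of some triangulation. The negative simplices lie in $\interior W$. Each point in the image of a negative simplex lies in $h(\partial\sigma)$ for at most $A$ of the $n$-simplices $\sigma$.
\end{lemma}

\begin{proof}
Fix a PL collar $c:\partial N\times[0,1]\to N$. Fix also a triangulation of $\partial N\times[0,1]$ that subdivides the product cells and makes $c$ affine on simplices. Let $N_1$ be the closure of the complement of the collar.

Attach a collar $\partial W\times[0,1]$ to $W$, with $\partial W\times\{0\}$ as the new boundary. After a homotopy, $h(x,t)=c(h(x),t)$ on the collar, and $h$ maps the remaining part $W_1$ into $N_1$. Pull the triangulation back to this collar. Extend the induced subdivision of $\partial W_1$ over $W_1$ by coning the simplices in order of increasing dimension. The valence is bounded in terms of the fixed data, and it remains so after a very fine edgewise subdivision.

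Keep the images of the vertices in $\partial W\times[0,1/2]$ fixed. Move the images of the other vertices very slightly into general position, and extend affinely. The new map is close to $h$, is unchanged near $\partial W$, is positive on the collar, and sends $\interior W$ into $\interior N$.

The negative simplices have images close to $N_1$. Hence any simplex whose image meets one of these has only generic vertices. Since $n+1$ generic hyperplanes have no common point, the boundaries of $n+1$ pairwise disjoint such simplices have no common image point. If every $n$-simplex meets at most $a$ of the $n$-simplices, counting itself, we may therefore take $A=na$.
\end{proof}

\begin{lemma}\label{lem:cancel}
If $d\geq A+n2^n+3^n$, then finitely many handle additions and homotopies turn $h$ into a branched covering.
\end{lemma}

\begin{proof}
Let $\sigma_1,\ldots,\sigma_q$ be the negative simplices. For $y\in\bigcup h(\sigma_i)$, let $m(y)$ be the number of $i$ with $y\in h(\sigma_i)$. Let $p(y)$ be the number of positive simplices $\tau$ with $y\in h(\interior\tau)$. Computing the degree at a generic point near $y$ gives
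\begin{equation}\label{eq:count}
p(y)-m(y)\geq d-A.
\end{equation}

For $i=1,\ldots,q$ in turn, we cut $\sigma_i$ into convex $n$-cells by pulling back a cubical grid parallel to the axes of $\R^n$. No hyperplane is to belong to two of the grids. To each cell $Q$ we assign a \emph{partner} $Q'$, which lies in the interior of a positive simplex and satisfies $h(Q')=h(Q)$. All partners are to be disjoint.

Suppose that this has been done for $\sigma_1,\ldots,\sigma_{i-1}$, and let $y\in h(\sigma_i)$. The point $y$ lies on hyperplanes of at most $n$ of the earlier grids, one for each coordinate direction. So at most $m(y)+n2^n$ of the existing partners lie over $y$. By \eqref{eq:count}, there are at least $3^n$ positive simplices $\tau$ for which $y$ belongs to the open set
\[
O_\tau=h(\interior\tau\setminus\{\text{existing partners}\}).
\]
By compactness, if the $i$th grid is fine enough, then each cell $Q\subset\sigma_i$ has $h(Q)\subset O_\tau$ for at least $3^n$ choices of $\tau$. A cell meets fewer than $3^n$ other cells of $\sigma_i$. We can therefore choose $\tau$ for one cell after another so that cells which meet receive different simplices. Let $Q'$ be the lift of $h(Q)$ to the chosen $\tau$. This completes the induction.

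Now take the cells one at a time. Remove the interiors of $Q$ and $Q'$, and identify points of $\partial Q$ and $\partial Q'$ that have the same image. Since the partners are disjoint from each other and from the negative simplices, $Q$ and $Q'$ are still disjoint PL balls when their turn comes. The identification reverses orientation. Up to homotopy, the operation is thus the addition of the handle $Q\times[0,1]$, mapped by $(x,t)\mapsto h(x)$. At the end only pieces of positive simplices remain, and the map is a branched covering.
\end{proof}

\subsection{Symmetric curves}

Let $F:W\to N$ be a branched covering. Suppose it is unbranched over $N^\circ=\interior N\setminus\Sigma$, where $\Sigma$ is a closed polyhedron of dimension at most $n-2$. A point of $\Sigma$ is \emph{simple} if $\Sigma$ is a flat $(n-2)$-disk near it, and $F$ is a local homeomorphism at all its preimages except one, where $F$ is the standard two-fold winding map. A \emph{lasso} is a based loop in $N^\circ$ that runs towards a simple point, goes once around $\Sigma$, and returns along the same path.

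A lasso acts on the fiber as a transposition. Its lift at any point that it fixes is null-homotopic in $W$.

\begin{lemma}\label{lem:simple}
After a homotopy of $F$ to another branched covering, and for a suitable $\Sigma$, lassos generate the kernel $\mathcal K$ of $\pi_1(N^\circ)\to\pi_1(N)$.
\end{lemma}

\begin{proof}
Make $F$ simplicial. For each $(n-2)$-simplex $s\not\subset\partial N$, shrink the star of $s$ towards the barycenter of $s$, so that the resulting balls are disjoint. Such a ball is a join $\partial s'*D$, where $s'$ is the shrunken copy of $s$ and $D$ is a transverse $2$-disk. On each component of its preimage, $F$ is the join of the identity with a winding map $\widetilde D\to D$.

Replace each winding map by a branched covering of disks with the same boundary values and only simple branching. Arrange that all the branch values in $D$ are distinct, and call the set of them $Z_s$. Obtain $\Sigma$ from the $(n-2)$-skeleton by replacing each $s'$ with $\partial s'*Z_s$, or with $\partial s'$ if $Z_s$ is empty.

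By general position, conjugates of meridians of $\Sigma$ generate $\mathcal K$. The meridians of the new pieces give lassos. A meridian of $s\setminus s'$ is freely homotopic in $N^\circ$ to $\partial D$, which is a product of lassos.
\end{proof}

Let $\alpha$ be an embedded arc with simple endpoints and with interior in $N^\circ$. Suppose that two lifts of $\alpha$ have both endpoints in common. We call their union a \emph{symmetric curve}.

\begin{lemma}\label{lem:symmetric}
Let $F$ be as in Lemma \ref{lem:simple}, and suppose it is $\pi_1$-surjective and of degree $d\geq4$. Then every simple closed PL curve $\gamma_0\subset\interior W$ for which $F(\gamma_0)$ is null-homotopic is ambient isotopic to a symmetric curve.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_d$ be the fiber over the base point. Join $x_1$ to $x_j$ by a path in $F^{-1}(N^\circ)$. By $\pi_1$-surjectivity, we can precede the path by a loop so that its image lies in $\mathcal K$. Thus $\mathcal K$ acts transitively on the fiber. As it is generated by transpositions, it acts as the full symmetric group. Conjugates of lassos are lassos, so every transposition is induced by a lasso.

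We first find $a\in\pi_1(N^\circ)$ whose lift at $x_1$ is a loop freely homotopic to $\gamma_0$, and whose lift at $x_2$ is a null-homotopic loop. The curve $\gamma_0$ is homotopic to the lift at $x_1$ of a product of lassos. We may delete any factor which fixes the point where its lift begins. For $i\neq1$, fix a lasso $\ell_i$ inducing $(1\,i)$, and let $\ell_1$ be trivial. Insert $\ell_i^{-1}\ell_i$ whenever the lift arrives at $x_i$. The product then splits into factors
\[
t=\ell_i\,\ell\,\ell_j^{-1},\qquad\text{where $\ell$ is a lasso inducing $(i\,j)$.}
\]
Each $t$ lifts to a loop at $x_1$. Choose $m\notin\{1,i,j\}$. Then the lift of $t$ at $x_m$ is a null-homotopic loop. If $m\neq2$, replace $t$ by $utu^{-1}$, where $u$ is a lasso inducing $(2\,m)$. This does not alter the homotopy class of the lift at $x_1$, and it makes the lift at $x_2$ a null-homotopic loop. Let $a$ be the product of the resulting factors.

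Take a lasso inducing $(1\,2)$, and let $\tau$ be its tail, continued to the simple point. The lifts of $\tau^{-1}a\tau$ through $x_1$ and $x_2$ form a closed curve homotopic to $\gamma_0$. Slide one endpoint of $\tau^{-1}a\tau$ slightly along $\Sigma$, and put this path in general position. We get a symmetric curve homotopic to $\gamma_0$. If $n\geq4$, homotopic simple closed curves are ambient isotopic, and we are done.

If $n=3$, homotopic curves differ by isotopies and crossing changes. It is therefore enough to realize any crossing change on a symmetric curve $\gamma=p_1\cup p_2$, lying over $\alpha$, by another symmetric curve. The change consists of pushing a thin finger of $\gamma$ along an arc $\beta$ and clasping $\gamma$ at the other end. Slide both ends of $\beta$ into the interior of $p_1$. By general position, $F(\beta)$ is an embedded arc in $N^\circ$ that meets $\alpha$ only at its ends.

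Let $\beta'$ be the lift of $F(\beta)$ starting on $p_2$. It cannot end on $p_1$. If it ends on $p_2$, insert into $F(\beta)$ a thin lasso, in general position, which fixes the sheet of $\beta$ and exchanges the sheet of $\beta'$ with a third. The lift of this lasso along $\beta$ bounds a thin embedded disk missing $\gamma$, so $\beta$ changes only by an isotopy in the complement of $\gamma$. We may thus assume that $\beta'$ ends off $\gamma$.

Now perform the finger move and clasp on $\alpha$, along $F(\beta)$. Along $\beta$ this produces the required crossing change. Along $\beta'$ it produces a finger which clasps no part of $\gamma$ and can be retracted.
\end{proof}

\subsection{Removing the handles}

\begin{lemma}\label{lem:remove}
Let $h_1:W_1\to N$ be $\pi_1$-surjective, and let $h_2:W_2\to N$ be obtained by adding a handle. If $h_2$ is homotopic to a branched covering $F$ of degree at least $4$, then $h_1$ is homotopic to a branched covering.
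\end{lemma}

\begin{proof}
We may take $F$ as in Lemma \ref{lem:simple}. Removing two balls from $W_1$ does not change its fundamental group. Hence $F$ is $\pi_1$-surjective, and there is a simple closed curve in $W_2$ that crosses the belt sphere of the handle exactly once and has null-homotopic image. By Lemma \ref{lem:symmetric}, it is isotopic to a symmetric curve $\gamma$ over an arc $\alpha$.

A regular neighborhood $D$ of $\alpha$ is a ball $D^2\times D^{n-2}$, which meets $\Sigma$ in $\{\text{two points}\}\times D^{n-2}$. The component $\widetilde D$ of $F^{-1}(D)$ containing $\gamma$ is the double cover branched over these two disks. We can therefore identify $\widetilde D$ with $S^1\times D^{n-1}$ so that the deck transformation is the restriction of the involution
\[
\iota(x_1,x_2;y_1,y_2,\ldots,y_{n-1})=(x_1,-x_2;-y_1,y_2,\ldots,y_{n-1})
\]
of $D^2\times D^{n-1}$.

Attach $D^2\times D^{n-1}$ along $\widetilde D$ as a $2$-handle. Its quotient by $\iota$ is an $(n+1)$-ball, with boundary the union of $D$ and $D'=(D^2\times S^{n-2})/\iota$. It follows that $D'$ is a PL ball with the same boundary as $D$. Choose a PL homeomorphism $D'\to D$ fixing this boundary. Replacing $F|\widetilde D$ by the composition $D^2\times S^{n-2}\to D'\to D$ gives a branched covering $F'$ on the surgered manifold. Since $D$ is contractible, the map extends over the $2$-handle.

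The $2$-handle cancels the $1$-handle, whatever its framing. So the cobordism made from the two handles is $W_1\times[0,1]$, and our map on it is a homotopy from $h_1$ to $F'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
Take $d_0=A+n2^n+3^n$ and apply Lemma \ref{lem:cancel}. Adding a handle preserves the degree and $\pi_1$-surjectivity. Hence Lemma \ref{lem:remove} removes the handles one at a time, starting with the last.
\end{proof}

\section{Repellers and Julia sets}\label{sec:julia}

\subsection{Necessity}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Write $\mathcal P=\mathcal P(f)$. The iterates of $f$ are coverings over $S^n\setminus\mathcal P$. The set $\mathcal P$ is infinite, since $f$ is not injective and the complement of a finite set is simply connected. Choose $\delta>0$ so that $B(x,3\delta)$ misses $\mathcal P$ for all $x\in X$. Let $V$ be the $\delta$-neighborhood of $X$.

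We claim that, as $k\to\infty$, the components of $f^{-k}(B(x,\delta))$ shrink to points, uniformly for $x\in X$. The inverse branches of $f^k$ on $B(x,3\delta)$ are uniformly quasiconformal and omit $\mathcal P$. So if the claim failed, inverse branches of iterates $f^{k_i}$, with $k_i\to\infty$, would converge to an embedding $\phi$ on some ball $B(x,2\delta)$ with $x\in X$. A neighborhood of $\phi(x)\in X$ would then be mapped into this ball by $f^{k_i}$ for all large $i$. As $f(\mathcal P)\subset\mathcal P$, every iterate would omit $\mathcal P$ on that neighborhood. This contradicts $\phi(x)\in J(f)$.

Thus $f^{-k}(V)$ shrinks to $X$, and a high iterate $g$ of $f$ gives a repeller $g^{-1}(V)\to V$.

The iterates of $g$ are normal on the connected set $\mathcal F=S^n\setminus X$. The limits of sequences $g^{k_i}$ with $k_i\to\infty$ all map $\mathcal F$ into $S^n\setminus V$. They form a compact topological semigroup, which therefore contains an idempotent $e$. If $e$ were non-constant, then $e(\mathcal F)$ would be open. It is also closed in $\mathcal F$, being the fixed set of $e$. This is impossible, since $e(\mathcal F)$ misses $V$. So $e$ is a constant $p\notin X$.

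Consequently, some $g^k$ maps the complement of the $\delta/2$-neighborhood of $X$ into a small ball about $p$. To obtain $h$, follow $g^k$ by a map which crushes this ball to $p$ and is supported in a slightly larger ball.
\end{proof}

\subsection{A normal form}

For the proof of part (b), let $g$ be an unobstructed repeller.

\begin{lemma}\label{lem:normal}
After replacing $g$ by an iterate and modifying it away from $X$, we can find PL manifolds $M_1\subset\interior M_0$ in $\R^n$, an $n$-simplex $\Delta$ disjoint from $M_0$, and a continuous map $h:S^n\to S^n$ with the following properties.
\begin{enumerate}[(i)]
\item Each component of $M_0$ meets $X$ and has connected boundary.
\item The map $g$ is locally quasiconformal near $M_1$ and PL near $\partial M_1$. It sends each component of $M_1$ homeomorphically onto a component of $M_0$.
\item With $g$ restricted to $M_1$, the sets $M_k=g^{-k}(M_0)$ have intersection $X$, and the maps $g^k|\interior M_k$ are $K$-quasiregular for a fixed $K$.
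\item We have $h^{-1}(M_0)=M_1$ and $h=g$ on $M_1$. Outside $\interior M_0$, the map $h$ is a constant $p\in\interior\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to an iterate, assume that the map $h$ of Definition \ref{def:rep} equals $g$ near $X$. Its constant value $p$ is not in $X$. After composing $h$ with a homeomorphism fixed near $X$, we may assume that $p$ is interior to a simplex $\Delta$ missing $X$. For small $\delta$, the $3\delta$-neighborhood $O$ of $X$ lies in $V\setminus\Delta$, we have $h^{-1}(O)=g^{-1}(O)$, and $h=g$ on this set.

Choose a manifold neighborhood $M_0$ of $X$ whose components meet $X$ and have diameter less than $\delta$. Fill in the bounded complementary regions of each component, and discard any components that are swallowed. This gives (i). Each component $P$ lies in a ball contained in $O$, over which every iterate of $g$ is a trivial covering.

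Choose $k$ with $\overline{g^{-k}(V)}\subset\interior M_0$, and put $G=g^{k+1}$. Let $H=h\circ g^k$ on $g^{-k}(V)$ and $H=p$ elsewhere. Then $H$ is continuous, since $g^k$ is proper, and $H=G$ on $H^{-1}(O)=G^{-1}(O)$.

For each $P$, and each inverse branch $\phi$ of $G$ on the ball around $P$, apply Lemma \ref{lem:approx} with $A=\partial P$. Take the supports of the resulting maps $\omega$ in disjoint thin neighborhoods of the sets $\partial P$, missing $\overline{g^{-k}(V)}$. The maps $\phi\circ\omega\circ\phi^{-1}$ have disjoint supports, and they combine to give a quasiconformal homeomorphism $\Omega$ of $S^n$. Our new data are $G\circ\Omega^{-1}$, $H\circ\Omega^{-1}$ and $M_1=\Omega(G^{-1}(M_0))$.

Properties (ii) and (iv) hold by construction. A point in the support of $\Omega$ is mapped near $\partial M_0$, and so out of $M_1$. Hence an orbit segment in $M_1$ follows $G$ except possibly at its last step. This gives (iii).
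\end{proof}

Put $N_k=S^n\setminus\interior M_k$. The components of $M_k$ have connected boundaries, so $N_k$ is connected. Their diameters tend to zero and they all meet $X$. Since $X$ is perfect, the number of components of $M_k$ inside any fixed component of $M_b$ tends to infinity with $k$.

Choose a branched covering $\alpha:\partial N_0\to\partial\Delta$, and triangulate both sides to make it simplicial. Pull the triangulation of $\partial M_0=\partial N_0$ back to $\partial M_1$ by $g$. Extend these triangulations over $N_0$ and $M_0\setminus\interior M_1$, with the boundaries as full subcomplexes. Finally, pull back by $g^k$ to each $M_k\setminus\interior M_{k+1}$.

We obtain a triangulation of $S^n\setminus X$ of \emph{bounded valence}, for which every $g^k:\partial M_k\to\partial M_0$ is simplicial. From now on, the domains of our maps carry the PL structure it defines. This structure is the usual one on $N_1$. Elsewhere its charts are given by iterates of $g$, so it is locally quasiconformally equivalent to the usual one. Branched coverings in this structure are therefore quasiregular.

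\subsection{The trap}

The map $\alpha\circ g^b:\partial N_b\to\partial\Delta$ is a simplicial branched covering whose degree tends to infinity with $b$. It extends continuously to a map $N_b\to\Delta$. By Theorem \ref{thm:extension}, we can fix $b\geq1$ for which it extends to a branched covering
\[
\Phi:N_b\to\Delta .
\]

Since $\Delta\subset\interior N_b$, the set $\Phi(\Delta)$ lies in a simplex $\Delta_1\subset\interior\Delta$. Choose a small round ball $B\subset\interior\Delta$, with center $q$, on which $\Phi$ agrees with an affine map $\Lambda$. For small $\lambda>0$, the affine map $x\mapsto q+\lambda(\Lambda^{-1}(x)-q)$ sends $\Delta_1$ into $B$. By the disk theorem, its restriction to $\Delta_1$ extends to a PL homeomorphism of $\Delta$ fixing $\partial\Delta$. After composing $\Phi$ with this homeomorphism, we have
\begin{equation}\label{eq:trap}
\Phi(\Delta)\subset B,\qquad \Phi(x)=q+\lambda(x-q)\quad\text{for }x\in B.
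\end{equation}

\subsection{The basic covering maps}

Let $a>b$ be large. Put $h_a=h\circ g^{a-1}$ on $M_{a-1}$ and $h_a=p$ elsewhere. Then $h_a^{-1}(M_0)=M_a$, and $h_a=g^a$ on this set.

Fix a component $P$ of $M_b$, and let $D$ be the degree of $h_a:(P,\partial P)\to(S^n,p)$. Each component of $M_0$ is the image of exactly $D$ components of $M_a\cap P$. So $D\to\infty$ as $a\to\infty$. Let $Z=P\setminus\interior M_a$, which is connected.

\begin{lemma}\label{lem:onto}
The map $h_a:Z\to N_0$ is $\pi_1$-surjective.
\end{lemma}

\begin{proof}
Lift the map to the connected covering $\widetilde N\to N_0$ determined by its image in $\pi_1(N_0)$. The connected set $\partial P$ goes to a point, so the lift takes the fundamental class of $Z$ to a class in $H_n(\widetilde N,\partial\widetilde N)$. This class is non-zero, because it projects to $D[N_0]$. Hence $\widetilde N$ is compact, and each of its boundary components receives a component of $\partial M_a$.

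Every component of $\partial M_a$ maps homeomorphically to a component of $\partial N_0$. So the covering is one-sheeted on each component of $\partial\widetilde N$. Attaching copies of components of $M_0$ extends it to a connected covering of $S^n$, which must be trivial.
\end{proof}

Let $e$ be the degree of $\alpha\circ g^b$ on $\partial P$. It does not depend on $a$, so we may assume $D>e$. The manifold $Z$ has at least $D$ boundary components, and hence at least $D$ simplices of dimension $n$. From the interiors of $D-e$ of these simplices, remove one ball each, and identify each ball with $\Delta$ by a sense-preserving PL homeomorphism. Triangulate the remaining shells by one fixed pattern, which leaves the outer boundary unchanged and matches the triangulation of $\partial\Delta$ on the inner one. Call the resulting manifold $W_P$. Its valence is bounded independently of $a$.

Let $N=N_0\setminus\interior\Delta$. This manifold is connected, embeds in $\R^n$, and does not depend on $a$. Define a simplicial branched covering $\partial W_P\to\partial N$ by using
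\begin{itemize}
\item $g^a$ on $\partial M_a\cap P$,
\item $\alpha\circ g^b$ on $\partial P$,
\item the chosen identifications with $\partial\Delta$ on the $D-e$ spheres.
\end{itemize}
It has degree $D$ over every component of $\partial N$.

\begin{lemma}\label{lem:inner}
For large $a$, this map extends to a branched covering $F_P:W_P\to N$.
\end{lemma}

\begin{proof}
The simplex $\Delta$ and the removed balls are contractible, and $h_a(\partial P)\subset\Delta$. So we may deform $h_a:Z\to N_0$, rel $\partial M_a$, until it has the prescribed values on $\partial P$ and on the balls. Let $u:W_P\to N_0$ be its restriction. By Lemma \ref{lem:onto}, $u$ is surjective onto $\pi=\pi_1(N_0)=\pi_1(N)$.

We now use Hopf's classical degree argument. The space $N_0$ is obtained from $N$ by attaching an $n$-cell, so $(N_0,N)$ is $(n-1)$-connected and $\pi_n(N_0,N)=\Z[\pi]$. The only obstruction to deforming $u$ into $N$, rel boundary, lies in
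\[
H^n(W_P,\partial W_P;\Z[\pi])\cong H_0(W_P;\Z[\pi])\cong\Z.
\]
The last isomorphism is the augmentation, because $u$ is $\pi_1$-surjective. It identifies the obstruction with the degree of $u$ over $\interior\Delta$. Since $u_*[\partial W_P]=D[\partial N]$, we have $u_*[W_P]=D[N]$, and this degree is zero.

We thus obtain a $\pi_1$-surjective map $W_P\to N$ of degree $D$ with the prescribed boundary values. For large $a$, Theorem \ref{thm:extension} applies.
\end{proof}

\subsection{The uqr map}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Choose $a$ so that Lemma \ref{lem:inner} holds for every component $P$ of $M_b$. Define $f:S^n\to S^n$ as follows:
\begin{enumerate}
\item $f=g^a$ on $M_a$;
\item $f=F_P$ on each $W_P$;
\item on each removed ball, $f$ is the chosen homeomorphism onto $\Delta$;
\item $f=\Phi$ on $N_b$.
\end{enumerate}
These definitions agree on common boundaries. On a neighborhood of $N_a$, the map $f$ is PL and is a sense-preserving embedding on each $n$-simplex. Hence $f$ is quasiregular. Moreover,
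\[
f(N_a)\subset N_0,\qquad f(N_0)\subset\Delta,\qquad f(\Delta)\subset B.
\]

While an orbit stays in $\interior M_a$, it follows an iterate of $g$, with dilatation at most $K$. Once it leaves, it reaches $B$ in at most three steps. From then on it follows the similarity in \eqref{eq:trap}. If $K'$ is the dilatation of $f$, all the iterates are therefore $K(K')^3$-quasiregular.

The iterates converge to $q$ locally uniformly on $S^n\setminus X$. The set $X$ is compact, invariant and nowhere dense, and it does not contain $q$. Hence $J(f)=X$. The branch set and its forward orbit lie in $N_a$, so $f$ is hyperbolic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tori}]
Let $Y=M\setminus\bigcup\interior\phi_i(M)$. Linking with $\sum\gamma_i$ defines a class $\xi\in H^1(Y;\Z)$. The first hypothesis says that $\xi$ vanishes on $\partial M$. The second says that, on $\partial\phi_i(M)$, it takes the value $1$ on the meridian and $0$ on the preferred longitude.

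The space $S^3\setminus\interior M$ is a $K(\Z,1)$. So $\xi$ is represented by a map $Y\to S^3\setminus\interior M$ which is constant near $\partial M$ and equals $\phi_i^{-1}$ on $\partial\phi_i(M)$. Extend it by $\phi_i^{-1}$ on $\phi_i(M)$ and by the constant outside $M$. This shows that the repeller defined by the $\phi_i$ is unobstructed.
\end{proof}

\section{A universal Julia set}\label{sec:universal}

\subsection{Idea of the proof}

We arrange copies of a finite graph periodically in $\R^3$, so that any $C$-uniformly disconnected set can be pushed into thin neighborhoods of them. Repeating this pattern at every scale gives a Cantor set. There are two difficulties. The pattern may be obstructed, and we deal with this by giving each graph a reversed companion. Also, distortion may build up from one scale to the next, and we prevent this by confining it to the gaps of the set. We begin with the second point.

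\subsection{Straightening across gaps}

In this subsection, $\psi$ is a sense-preserving smooth embedding of an open set $O\subset\R^3$ in $\R^3$.

\begin{lemma}\label{lem:step}
Fix $C\geq1$ and a compact set $Y\subset O$, and put $\kappa=20C+21$. The following holds for all small $r$. Let $A_1,\ldots,A_m\subset Y$ have diameters at most $Cr$ and mutual distances at least $r$, and let $x_i\in A_i$. Let $\lambda_i$ be linear maps. Suppose that on $B(x_i,(C+1)r)$ we have $|D\psi-\lambda_i|\leq\eta$, and that the least singular value of $D\psi$ there exceeds $\kappa\eta$.

Then there is a diffeomorphism $\theta$, supported in the $r/4$-neighborhood of $\bigcup A_i$, such that $\psi\circ\theta$ is affine near $A_i$, with linear part $\lambda_i$.
\end{lemma}

\begin{proof}
Take smooth functions $0\leq\chi_i\leq1$, equal to $1$ near $A_i$ and supported in its $r/4$-neighborhood, with $|\nabla\chi_i|\leq20/r$. Put
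\[
\psi'(x)=\psi(x)+\sum_i\chi_i(x)\bigl(\psi(x_i)+\lambda_i(x-x_i)-\psi(x)\bigr).
\]
Then $|\psi'-\psi|\leq(C+1)\eta r$ and $|D\psi'-D\psi|\leq\kappa\eta$ on the supports. For small $r$, the map $\theta=\psi^{-1}\circ\psi'$ is therefore defined and is a local diffeomorphism. It extends by the identity to a proper local diffeomorphism of $\R^3$, so it is a diffeomorphism.
\end{proof}

\begin{lemma}\label{lem:flex}
Let $Y\subset O$ be compact and uniformly disconnected. There is a diffeomorphism $\theta$, as close to the identity and supported as close to $Y$ as we wish, such that $\psi\circ\theta$ is locally a translation near $Y$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:step} to the $r$-classes of $Y$, with $r$ small and $\lambda_i=D\psi(x_i)$. The map becomes locally affine near $Y$, with finitely many linear parts. Join each of these to the identity by a path in $GL^+(3,\R)$. Divide the paths into steps of size at most $\eta$, where $\kappa\eta$ is less than every singular value occurring on them.

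Now apply Lemma \ref{lem:step} once for each step. Each time, use the $r$-classes for a new value of $r$, so small that the current map is affine on each ball $B(x_i,(C+1)r)$. After finitely many steps, all the linear parts are the identity.
\end{proof}

\subsection{The pattern and its companions}

Fix $C\geq1$ and an even integer $R\geq8C+8$. Let $\mathcal L$ be the $1$-skeleton of the unit cubical grid, that is, the set of points with at least two integer coordinates. Put
\[
\Gamma=\mathcal L\cap[-R/2,3R/2]^3.
\]
Number the classes of $\Z^3/3\Z^3$ from $0$ to $26$. For $z\in\Z^3$ in class $j$, put $t_z=j/27$ and
\[
v_z=Rz+t_z(1,1,1).
\]

The graphs $\Gamma+v_z$ are pairwise disjoint. Those from the same class lie in disjoint boxes. For different classes, we use the fact that $\mathcal L$ misses $\mathcal L+t(1,1,1)$ when $t\notin\Z$. The family is periodic, so we can fix a compact neighborhood $T$ of $\Gamma$ and $r_1>0$ such that the sets $T+v_z$ have mutual distances at least $r_1$.

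\begin{lemma}\label{lem:double}
There are a compact neighborhood $H_0\subset\interior T$ of $\Gamma$, a sense-preserving smooth embedding $\psi:H_0\to\interior T\setminus H_0$, and a continuous map $u:S^3\to S^3$ such that:
\begin{enumerate}[(i)]
\item $u$ is constant outside $\interior T$;
\item $u^{-1}(H_0)=H_0\cup\psi(H_0)$, with $u$ equal to the identity on $H_0$ and to $\psi^{-1}$ on $\psi(H_0)$;
\item $D\psi$ is conformal at each point of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $\Gamma$ is the $1$-skeleton of a cell decomposition of $S^3$, so its regular neighborhoods give Heegaard splittings. These are standard, by Waldhausen's theorem \cite{Waldhausen}. Hence we can write $S^3$ minus two poles smoothly as $S^2\times\R$, with a thin regular neighborhood of $\Gamma$ as $H_0=S\times[-1,1]$. Here $S$ is the complement in $S^2$ of finitely many round disks centered on a great circle. Let $\tau$ be the reflection in that circle.

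Let $\mu:(-\infty,2)\to\R$ be an increasing homeomorphism that is the identity on $(-\infty,1]$. Define
\[
u(x,t)=\begin{cases}(x,\mu(t)),&t<2,\\ (\tau x,\mu(4-t)),&t>2.\end{cases}
\]
Send $S^2\times\{2\}$ to the upper pole and both poles to the lower pole. Then (ii) holds with $\psi(x,t)=(\tau x,4-t)$.

Let $S'$ be a slight enlargement of $S$, and put $T_0=S'\times[-2,6]$. The closure of $S^3\setminus T_0$ deformation retracts onto the union of the arcs from pole to pole through the centers of the disks. These centers are fixed by $\tau$, so $u$ maps each arc up along itself and then back. Thus $u$ is null-homotopic on this closure, as a map into $S^3\setminus H_0$. By homotopy extension, we can make $u$ constant there while retaining (ii). Since $T_0$ is $H_0$ with a collar attached, a diffeomorphism fixed on $H_0$ moves $T_0$ into $\interior T$. Transporting $u$ and $\psi$ by it gives (i).

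We may precompose $\psi$ with any diffeomorphism supported in $\interior H_0$, provided that we redefine $u$ on $\psi(H_0)$ accordingly. By Lemma \ref{lem:flex}, we can make $\psi$ a translation near each vertex. Along an edge, the Gram--Schmidt process gives a smooth family of matrices $A(x)$ with $D\psi(x)A(x)$ conformal. In a basis beginning with the edge direction, $A(x)$ is upper triangular with positive diagonal and fixes the first vector. It is the identity near the ends of the edge. Such matrices form a convex set. So, by uniqueness of tubular neighborhoods, $A$ is the derivative along the edge of a diffeomorphism which fixes the edge pointwise and is supported near its middle part. This gives (iii).
\end{proof}

\subsection{The Cantor set}

Choose $C_1\geq 1$ with $\diam T\leq C_1r_1$, and let $\kappa=20C_1+21$. Choose $\eta>0$ so that the singular values of $D\psi$ on $\Gamma$ exceed $2\kappa\eta$. Then choose a compact regular neighborhood $H\subset\interior H_0$ of $\Gamma$, so thin that on $H$ the singular values still exceed $2\kappa\eta$ and $D\psi$ is within $\eta/2$ of a sense-preserving conformal matrix. Fix a smaller compact neighborhood $H'\subset\interior H$ of $\Gamma$.

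Let $L$ be a large number, chosen after all of these objects, and put
\[
\phi_z(x)=(x+v_z)/L.
\]
Let $I$ be the finite set of $z$ for which the closed $r_1/L$-neighborhood of $\phi_z(T)$ lies in $\interior H$. For large $L$, Lemma \ref{lem:step} applies to the sets $\phi_z(T)$, $z\in I$, with $r=r_1/L$ and with conformal maps $\lambda_z$. We obtain an embedding $\psi'$ of $H$ which agrees with $\psi$ near $\partial H$, has the same image, and is a similarity on each $\phi_z(T)$. The similarity ratios are bounded independently of $L$.

Consider the maps
\[
\phi_z,\quad \phi_z\circ\psi'\;:\;H\to\interior H,\qquad z\in I.
\]
Their images are disjoint. Since $\psi'\circ\phi_z$ is a similarity on $T$, every composition of these maps is either a similarity or $\psi'$ followed by a similarity. The compositions are therefore uniformly quasiconformal. For large $L$, their images shrink geometrically. Thus the attractor $X$ is a Cantor set, and the inverse maps form a repeller on $X$ with $V=\interior H$.

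This repeller is unobstructed. To see this, replace $u$ by $(\psi')^{-1}$ on $\psi(H)$. Put $h=u\circ\phi_z^{-1}$ on $\phi_z(T)$ for $z\in I$, and extend $h$ by the constant value of $u$. Then $h^{-1}(H)$ is the union of the images above, and $h$ is the inverse map on each of them. By Theorem \ref{thm:main},
\[
X=J(f_C)\quad\text{for a hyperbolic uqr map }f_C.
\]

\subsection{Moving a set into the pattern}

The constants in the next lemma do not depend on $L$.

\begin{lemma}\label{lem:push}
There are $\rho\in(0,1)$ and $\Lambda\geq1$ with the following property. For every non-empty compact $C$-uniformly disconnected set $Y\subset\R^3$ with $\diam Y\leq4C$, there are $z\in\Z^3$ and a $\Lambda$-bi-Lipschitz diffeomorphism $\theta$ of $\R^3$ such that:
\begin{enumerate}[(i)]
\item $\theta$ is supported in the open $2$-neighborhood of $Y$;
\item $\theta(Y)\subset\interior H'+v_z$;
\item $\theta$ is a translation on $B(y,\rho)$ for each $y\in Y$.
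\end{enumerate}
\end{lemma}

\begin{proof}
First fix $Y$. Choose $z$ so that $Y$ meets $Rz+[0,R]^3$, and move the origin to $v_z$. Let $\mathcal L^*$ be the dual graph, consisting of the points with at least two coordinates in $\Z+1/2$.

A small diffeomorphism supported near $Y$ moves $Y$ off $\mathcal L^*$. Indeed, $Y$ is nowhere dense, so it can be moved off the vertices. For each edge, take a plane containing it. The part of $Y$ in this plane is totally disconnected, so it is covered by the interiors of finitely many disjoint small disks \cite{Moise}. A planar isotopy supported in those disks that meet the edge moves $Y$ off the edge. We extend this isotopy to a thin slab, preserving the plane.

Next, follow the flow $\dot x_i=-\sin(2\pi x_i)$. It moves each coordinate by less than $1/2$. In a long enough time, it carries any compact set missing $\mathcal L^*$ into any given neighborhood of $\mathcal L$. By the choice of $R$, our set ends up in $\interior H'$. Cutting the vector field off away from the trajectories gives (i) and (ii). Lemma \ref{lem:flex} then gives (iii), for some $\rho$ depending on $Y$.

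After halving $\rho$, the same $\theta$ and $z$ work for all sets sufficiently close to $Y$ in the Hausdorff metric. By periodicity, we need only consider sets meeting $[0,3R]^3$, and these form a compact family. So finitely many diffeomorphisms suffice, and $\rho$ and $\Lambda$ can be taken uniform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Uniform disconnectedness is necessary by Theorem \ref{thm:FV}. For the converse, take $L$ large enough for the construction of $X$, and also so that
\begin{equation}\label{eq:L}
\rho L>4C+4,\qquad L\,d(H',\partial H)>2+\diam T+r_1.
\end{equation}

Let $E$ be compact and $C$-uniformly disconnected. After a similarity, $E\subset H'$. For a word $w=z_1\cdots z_k$ in $I$, write $\phi_w=\phi_{z_1}\circ\cdots\circ\phi_{z_k}$. Starting with the identity, we construct $\Lambda$-bi-Lipschitz diffeomorphisms $\Psi_k$ of $\R^3$ such that
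\begin{enumerate}[(a)]
\item $\Psi_k(E)\subset\bigcup_{|w|=k}\phi_w(H')$;
\item $\Psi_k$ is a translation on $B(x,\rho L^{-k})$ for each $x\in E$.
\end{enumerate}

Suppose $\Psi_k$ is given. In each $\phi_w(H)$ with $|w|=k$, use the coordinate $L\phi_w^{-1}$. Let $E_w\subset LH'$ be the part of $\Psi_k(E)$ in this piece. By (b), the part of $E_w$ within distance $\rho L$ of any of its points is similar to a subset of $E$. A chain with steps shorter than $4$ therefore stays within $4C$ of its starting point: by \eqref{eq:L}, each successive point still lies in the ball of radius $\rho L$. So every $4$-class of $E_w$ is $C$-uniformly disconnected and has diameter at most $4C$.

Apply Lemma \ref{lem:push} to each of these classes. The resulting diffeomorphisms have disjoint supports. By \eqref{eq:L}, the supports lie in $L\interior H$ and the indices $z$ belong to $I$. Returning to the original coordinates, we combine them into one diffeomorphism $\Theta$, and put $\Psi_{k+1}=\Theta\circ\Psi_k$. Properties (a) and (b) follow from parts (ii) and (iii) of the lemma.

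The support of $\Theta$ lies within $2L^{-k-1}$ of $\Psi_k(E)$, where $\Psi_k^{-1}$ is locally a translation. At every point, the derivative of $\Psi_{k+1}$ is thus either a derivative of $\Psi_k$ or a derivative of $\Theta$. Hence $\Psi_{k+1}$ is again $\Lambda$-bi-Lipschitz.

Finally, $|\Psi_{k+1}-\Psi_k|\leq(4C+4)L^{-k-1}$. So the maps $\Psi_k$ converge uniformly to a bi-Lipschitz homeomorphism $\Psi$, and (a) gives $\Psi(E)\subset X=J(f_C)$. The conjugate $\Psi^{-1}\circ f_C\circ\Psi$ is a hyperbolic uqr map whose Julia set is the Cantor set $\Psi^{-1}(X)$, and this set contains $E$.
\end{proof}

\end{document}
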